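\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\der}{\partial}
\newcommand{\err}{\operatorname{err}}

\begin{document}

\title{On convex energies and the Cauchy problem for abstract wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $u''+A(u)=0$ in a triple $V\subset H\subset V'$ of Hilbert spaces with compact embedding, where $A$ is the derivative of a convex energy. We show that weak solutions may fail to exist, even locally in time, although $A$ is Lipschitz continuous and strongly monotone. On $H^1_0(\Omega)$ the operator can be an arbitrarily small Lipschitz perturbation of the Laplacian, the initial velocity can be an eigenfunction, and frictional damping does not help. We then obtain a dense set of data without solutions, and we answer in the negative a question left open by Serra and Tilli on De Giorgi's minimization method.
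\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Monotonicity yields a general existence theory for first order evolution equations $u'+A(u)=0$, see \cite{Brezis,Lions}. For equations of second order in time, the classical abstract theorems ask for more: either the principal part of $A$ is linear \cite{LS,Lions,Maruo}, or the equation contains a viscous term \cite{ES}. It is a long-standing question whether these assumptions can be dropped. Are convexity of the energy and compactness enough to produce weak solutions of a nonlinear wave equation?

In this paper we show that they are not. We study the Cauchy problem
\begin{equation}\label{eq:cauchy}
u''+\gamma u'+A(u)=0,\qquad u(0)=u_0,\quad u'(0)=u_1,
\end{equation}
where $V\subset H$ are Hilbert spaces with compact embedding, $A:V\to V'$ is the derivative of a convex functional $\Phi$, and $\gamma\in\R$. The main case is $\gamma=0$. The reader may keep in mind $V=H^1_0(\Omega)$ and $H=L^2(\Omega)$, with $\Omega\subset\R^d$ open and bounded, and an operator satisfying
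\begin{equation}\label{eq:model}
\|A(u)-A(v)+\Delta(u-v)\|_{H^{-1}}\le\eta\,\|u-v\|_{H^1_0}
\end{equation}
for a small $\eta>0$. For instance, \eqref{eq:model} holds for $\Phi(u)=\int_\Omega W(\nabla u)$ when $D^2W$ is uniformly close to the identity.

Much speaks in favour of existence here. The Galerkin approximations are global, their energy is under control, and they are compact in $C([0,T];H)$. What is missing is the identification of the weak limit of $A(u_n)$. Minty's argument, which settles this point for first order equations, would need strong convergence of the velocities.

Our main result, Theorem~\ref{thm:main}, shows that this obstruction cannot be removed. For every $\eta>0$ there is a strongly convex energy satisfying \eqref{eq:model} such that \eqref{eq:cauchy} has no weak solution on any time interval and for any $\gamma$, when $u_0=0$ and $u_1$ is the first eigenfunction. Solutions are only required to belong to $L^1(0,T;V)$, and no energy inequality is imposed. The same holds in every triple whose eigenvalues obey a law of Weyl type. In Section~\ref{sec:dense} we make the set of data without solutions dense.

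The construction, given in Section~\ref{sec:energy}, uses the first mode as a clock, which divides time into stages accumulating at $t=0$. In each stage a sensor measures the excitation of the high modes, and new high modes are excited only if the reading is low. The excited modes are then amplified, so that they remain visible at all later stages. Since there is no first stage, these rules are contradictory. The idea of a source that is switched off by its own effect, and that acts on ever higher coordinates as $t\downarrow0$, comes from Yorke's counterexample to Peano's theorem in Hilbert space \cite{Yorke}; see also \cite{Godunov}.

Those counterexamples rest on the lack of compactness of bounded sets, and two new difficulties appear in our setting. First, a convex energy does not let the clock oscillate in resonance with high modes of sizeable amplitude. We amplify them adiabatically instead, at a rate that does not depend on the frequency. Second, a weak solution obeys no energy estimate, so that infinitely many high modes might act on a given one in an uncontrolled way. We exclude this by coupling the modes through functions that are constant near the relevant orbits, and by leaving at most two oscillators per stage in an intermediate state.

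Let us compare the result with earlier work. In finite dimension, existence for convex potentials, even nonsmooth ones, is due to Schatzman \cite{Schatzman}. In infinite dimension, the lack of a general theorem has led to relaxed notions of solution, such as measure-valued \cite{DST} and energy-variational ones \cite{Lasarzik}. Following De Giorgi \cite{DG}, Serra and Tilli \cite{ST} constructed a candidate solution of \eqref{eq:cauchy} for a very wide class of energies, as a limit of minimizers of functionals in space-time. They proved that it is a solution for energies that are quadratic in the highest derivatives. They left the general case open, noting that no counterexample was known \cite[Section~2]{ST}; see also \cite{Tentarelli}. Corollary~\ref{cor:DG} provides one, and no other approximation scheme can do better. Nonexistence is classical for linear wave equations with coefficients that are rough in time \cite{CDS}, but there it comes from an instantaneous loss of derivatives, which the energy bound forbids for the approximations of \eqref{eq:cauchy}.

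Finally, we stress that our operator is nonlocal. We make no claim on the quasilinear equation $u_{tt}=\operatorname{div}DW(\nabla u)$, except that an existence proof for it must use more than convexity, compactness and \eqref{eq:model}.

\section{Notation and preliminary facts}\label{sec:prelim}

\subsection{Energies and weak solutions}

Let $V\subset H$ be real Hilbert spaces of infinite dimension, with dense and compact embedding, and identify $H$ with a subspace of $V'$. Let $L:V\to V'$ be the Riesz isomorphism. There is an orthonormal basis $(e_i)_{i\ge1}$ of $H$ with $Le_i=\mu_ie_i$ and $0<\mu_1\le\mu_2\le\cdots$. We always assume that
\begin{equation}\label{eq:weyl}
\lim_{i\to\infty}i^{-\alpha}\mu_i\in(0,\infty)\quad\text{for some $\alpha>0$.}
\end{equation}
By Weyl's law, this holds for $H^1_0(\Omega)\subset L^2(\Omega)$, where $L=-\Delta$.

\begin{Def}
Let $0<\eta<1$. An \emph{$\eta$-energy} is a functional $\Phi\in C^1(V)$ with $\Phi(0)=0$, whose derivative $A=\Phi'$ satisfies $A(0)=0$ and
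\[
\|A(u)-A(v)-L(u-v)\|_{V'}\le\eta\,\|u-v\|_V\quad\text{for all $u,v\in V$.}
\]
\end{Def}

For such a functional, $A$ is Lipschitz continuous and strongly monotone, and $|2\Phi(u)-\|u\|_V^2|\le\eta\|u\|^2_V$. Thus $\Phi$ is strongly convex and its sublevel sets are compact in $H$.

\begin{Def}
A \emph{weak solution} of \eqref{eq:cauchy} on $[0,T]$ is a function $u\in L^1(0,T;V)$ that solves the equation in the sense of $V'$-valued distributions and takes the initial values in $V'$.
\end{Def}

The initial conditions make sense because the equation gives $u\in W^{2,1}(0,T;V')$.

\begin{Rem}\label{rem:scaling}
If $\Phi$ is an $\eta$-energy, so is $c^2\Phi(\cdot/c)$ for $c>0$, and this change multiplies solutions by $c$. Multiplying $\Phi$ and $\|\cdot\|^2_V$ by the same positive constant amounts to rescaling time and $\gamma$.
\end{Rem}

\subsection{Forced oscillators}

Given a frequency $\omega>0$ and a complex valued $C^1$ function $y$, we put
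\[
y^\pm=\tfrac12\big(y\mp\ii y'/\omega\big),\qquad [y]=|y^+|+|y^-|.
\]
Then $y=y^++y^-$ and $y'=\ii\omega(y^+-y^-)$. If $y''+\omega^2y=0$, both $|y^+|$ and $|y^-|$ are constant.

\begin{Lem}\label{lem:osc}
Let $|\gamma|(t_1-t_0)\le1$, and let $y$ and $\tilde y$ solve
\[
y''+\gamma y'+\omega^2y=\omega^2g,\qquad \tilde y''+\omega^2\tilde y=\omega^2\tilde g
\]
on $[t_0,t_1]$, with the same Cauchy data at $t_0$ and $g,\tilde g\in L^1$. Then
\begin{align*}
\max\,[y]&\le 3\Big([y](t_0)+\omega\int_{t_0}^{t_1}|g|\,dt\Big),\\
\max\,[y-\tilde y]&\le\omega\int_{t_0}^{t_1}|g-\tilde g|\,dt+|\gamma|(t_1-t_0)\max\,[y].
\end{align*}
\end{Lem}

\begin{proof}
We have $(y^\pm)'=\pm\ii\omega y^\pm\mp\frac\gamma2(y^+-y^-)\mp\frac{\ii\omega}2g$, hence $[y]'\le|\gamma|[y]+\omega|g|$. This gives the first bound. For the second, apply the same differential inequality to $y-\tilde y$, which solves the undamped equation with forcing $g-\tilde g-\gamma y'/\omega^2$.
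\end{proof}

\subsection{Adiabatic exchange of two modes}\label{sec:adiabatic}

Fix a smooth function $\vartheta:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Throughout,
\[
0<\ep\le 1/100,\qquad R=1+\ep,\qquad\kappa=R^6,\qquad M=\operatorname{diag}(1,\kappa).
\]
The letter $C$ denotes constants that depend only on our choice of cut-off functions, while $C_\ep$ may also depend on $\ep$. For $s\in\R$, let
\[
\theta=\tfrac\pi2\vartheta(2s),\qquad v_1=(\cos\theta,\sin\theta)^T,\qquad v_2=(-\sin\theta,\cos\theta)^T,
\]
\[
\rho_1=\kappa^{\vartheta(2s-1)},\qquad\rho_2=\kappa/\rho_1,\qquad K(s)=\rho_1^2\,v_1v_1^T+\rho_2^2\,v_2v_2^T.
\]
Thus the eigenvectors first rotate by a right angle, and then the eigenvalues are exchanged. We have $K(s)=M^2$ for $s\notin(0,1)$, and $\|K-I\|_{C^2}\le C\ep$. Hence
\begin{equation}\label{eq:B}
B(s)=M^{-1}K(s)M^{-1}-I
\end{equation}
is supported in $[0,1]$ and satisfies $\|B\|_{C^2}\le C\ep$. The next lemma is a form of the classical adiabatic theorem, cf.\ \cite{Kato}. We include the proof, since the eigenvalues of $K$ cross.

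\begin{Lem}\label{lem:adiabatic}
Let $\lambda,\tau>0$ with $|\gamma|\tau\le1$, and let $s:[t_0,t_1]\to[0,1]$ be of class $W^{2,\infty}$, with $1/2\le\tau s'\le2$ and $\tau^2|s''|\le1$. Let $y:[t_0,t_1]\to\C^2$ solve $y''+\gamma y'+\lambda^2K(s)y=0$, and set
\[
w_i^\pm=\tfrac12\big(\rho_i^{1/2}\,v_i^Ty\mp\ii\lambda^{-1}\rho_i^{-1/2}\,v_i^Ty'\big),\qquad i=1,2,
\]
where $\rho_i,v_i$ are evaluated at $s(t)$. Then, for $t\in[t_0,t_1]$, the vector $w\in\C^4$ satisfies
\[
\big||w_i^\pm(t)|-|w_i^\pm(t_0)|\big|\le C_\ep\Big(|\gamma|\tau+\frac1{\lambda\tau}\Big)|w(t_0)|.
\]
\end{Lem}

\begin{proof}
With dots denoting derivatives in $s$, a direct computation gives
\[
(w_i^\pm)'=\pm\ii\lambda\rho_iw_i^\pm\mp\frac\gamma2(w_i^+-w_i^-)+s'\frac{\dot\rho_i}{2\rho_i}w_i^\mp+s'\dot\theta\,\ell_i^\pm,
\]
where $\ell_i^\pm$ is a linear combination of $w^+_{3-i}$ and $w^-_{3-i}$ with coefficients smooth in $s$. Relabel the components as $w_a$, $1\le a\le4$, with frequencies $\varpi_a\in\{\pm\rho_1,\pm\rho_2\}$. The last two terms couple $w_a$ only to components $w_b$ with $b\neq a$. Their coefficients have the form $s'(\varpi_b-\varpi_a)c_{ab}(s)$ with $c_{ab}$ smooth, because $\rho_i\ge1$, and because $\rho_1=1$, $\rho_2=\kappa$ wherever $\dot\theta\ne0$.

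Put $\varphi_a=\lambda\int_{t_0}^t\varpi_a$ and $\tilde w_a=e^{-\ii\varphi_a}w_a$. Since $t_1-t_0\le2\tau$, Gronwall's lemma yields $|\tilde w|+\tau|\tilde w'|\le C_\ep|w(t_0)|$. Moreover
\[
\Big|\tilde w_a'-\sum_{b\ne a}\frac{s'c_{ab}(s)\tilde w_b}{\ii\lambda}\big(e^{\ii(\varphi_b-\varphi_a)}\big)'\Big|\le|\gamma||w|.
\]
We integrate from $t_0$ to $t$. After an integration by parts, the sum contributes at most $C_\ep|w(t_0)|/(\lambda\tau)$, and the claim follows.
\end{proof}

\section{A convex energy}\label{sec:energy}

We first define a perturbation $G$ on a sequence space, and then transfer it to $V$.

\subsection{Coordinates and scales}

Let $n_0$ be an integer with $R^{n_0}\ge3/\ep$, to be enlarged later. For integers $k,n\geq1$ we set
\begin{gather*}
\tau_n=\frac\ep3R^{-n},\qquad\delta_n=R^{-3n},\qquad b_n=\frac{\ep\delta_n}n,\qquad c_k=\frac{\ep^4}{k^2},\\
a_{k,n}=\sqrt{c_k}\,\delta_n,\qquad\lambda_{k,n}=R^{8k-6n},\qquad\lambda_n=\lambda_{n,n}=R^{2n}.
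\end{gather*}
For $n\ge n_0$ we have $\delta_n\le\tau_n$, $\lambda_n\tau_n\ge1$ and $\lambda_nb_n\le1/n$. Furthermore,
\[
a_{n,n}=\ep b_n,\qquad a_{k,n-1}=\kappa^{1/2}a_{k,n},\qquad\lambda_{k,n-1}=\kappa\lambda_{k,n}.
\]
Let $X$ be the real Hilbert space of square summable families $\xi=(\xi_\nu)$ made of the following coordinates, each endowed with a frequency $\omega_\nu$.
\begin{itemize}
\item The \emph{clock} $x\in\R$, with frequency $1$.
\item The \emph{sensors} $z_n\in\R$, for $n\ge n_0$, with frequency $1/\tau_n$.
\item The coordinates $q^{k,j}_n\in\C=\R^2$, with frequency $\lambda_{k,n}$, for $k\ge n_0$, $1\le j\le k$ and $n_0-1\le n\le k$.
\end{itemize}
The finitely many coordinates with given $(k,j)$ form a \emph{cell} of \emph{generation} $k$. For $n_0\le n\le k$ we write
\[
s_n=\frac{x-R^{-n}}{\tau_n},\qquad Q^{k,j}_n=\frac{(q^{k,j}_n,q^{k,j}_{n-1})}{a_{k,n}}\in\C^2.
\]
As $s_n$ runs over $[0,3]$, the clock runs over $[R^{-n},R^{-(n-1)}]$. In particular, the index $n$ will decrease as time increases.

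\subsection{The perturbation}

We use the following fixed functions. Let $\Psi(q)=\vartheta(2-|q|)q$ for $q\in\C$. Let $\beta\in C_c^\infty(0,1)$ satisfy $\int_0^1\sin(1-s)\beta(s)\,ds=4$. Let $\phi(s)=\vartheta(s)e^{\ii s}$ and $f=\phi''+\phi$, so that $f$ is supported in $[0,1]$. For $Q\in\C^2$, let
\[
h(Q)=\vartheta(8|Q|-1)^2,\qquad p(s,Q)=\tfrac12\psi(Q)\,\overline Q^TB(s)Q,
\]
where $\psi$ is smooth, equal to $1$ for $1/2\le|Q|\le2$, and supported in $\{1/4\le|Q|\le4\}$. Note that $h=0$ for $|Q|\le1/8$ and $h=1$ for $|Q|\ge1/4$, and that $|\nabla h|\le C\sqrt h$. The excitation of the cells is measured by
\[
S_{n,k}=\sum_{l=n}^k\sum_{j=1}^lc_l\,h(Q_n^{l,j}),\qquad S_n=S_{n,\infty}.
\]
These sums are finite on $X$, since $h(Q)\le64|Q|^2$. We define
\begin{align*}
D_n&=-\ep\delta_n^2\,\beta(s_n)\,\Psi(z_n/\delta_n)\,\vartheta(S_n-1),\\
F_n&=-\ep b_n^2\sum_{j=1}^n\vartheta(j+1-z_n/b_n)\operatorname{Re}\Big(\overline{f\big(\lambda_n\tau_n(s_n-1)\big)}\,\Psi(q_n^{n,j}/b_n)\Big),\\
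P_n&=\sum_{k\ge n}\vartheta(4-S_{n,k})\sum_{j=1}^ka_{k,n}^2\,p(s_n-2,Q_n^{k,j}),
\end{align*}
and $G=\sum_{n\ge n_0}(D_n+F_n+P_n)$. The three terms vanish unless $s_n$ belongs to $(0,1)$, $(1,2)$ and $(2,3)$ respectively, so at most one term of $G$ is nonzero at each point. The term $D_n$ moves the sensor, $F_n$ excites the cells of generation $n$, and $P_n$ transfers the excitation from $q_n^{k,j}$ to $q^{k,j}_{n-1}$. It is important that the cut-off for generation $k$ in $P_n$ involves only the generations $l\le k$.

\begin{Lem}\label{lem:G}
The function $G$ belongs to $C^1(X)$, its partial derivatives can be computed term by term, and $\nabla G$ is $C\ep$-Lipschitz. Moreover,
\begin{equation}\label{eq:G-bounds}
|\nabla G(\xi)|\le C\ep|x|,\qquad|\der_{z_n}G(\xi)|\le C\ep\delta_n.
\end{equation}
\end{Lem}

\begin{proof}
Let $G^N$ be obtained by keeping only the terms with $n\le N$ and the generations $k\le N$. It is a smooth function of finitely many coordinates, and $G^N\to G$ pointwise. Let $\der$ denote the derivative in a direction $\zeta\in X$. We claim that $|\der^2G^N|\le C\ep|\zeta|^2$. It suffices to treat the truncated $D_n$, $P_n$ and $F_n$ separately.

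\emph{The terms $D_n$ and $P_n$.} Normalize $|\zeta|=\delta_n$. Then $|\der s_n|\le1$, $|\der z_n|\le\delta_n$ and $\sum_{k,j}c_k|\der Q^{k,j}_n|^2\le1$. By the Cauchy--Schwarz inequality,
\[
|\der S_{n,k}|\le C\sqrt{S_{n,k}},\qquad|\der^2S_{n,k}|\le C.
\]
Hence $\vartheta(S_{n,N}-1)$ and $\vartheta(4-S_{n,k})$ are bounded by $C$ together with their first two derivatives. This gives $|\der^2D_n|\le C\ep\delta_n^2$. Since $h=1$ on the support of $\psi$, we have
\[
|\der^i\,p(s_n-2,Q)|\le C\ep\big(h(Q)+|\der Q|^2\big),\qquad i=0,1,2,
\]
for $Q=Q^{k,j}_n$. Only the indices $k$ with $S_{n,k}<4$ contribute to $\der^2P_n$, and $S_{n,k}$ is nondecreasing in $k$. Therefore
\[
|\der^2P_n|\le C\ep\delta_n^2\sum_{k:\,S_{n,k}<4}\ \sum_{j=1}^kc_k\big(h(Q_n^{k,j})+|\der Q_n^{k,j}|^2\big)\le5C\ep\delta_n^2.
\]

\emph{The term $F_n$.} Normalize $|\zeta|=b_n$. The argument of $f$ has derivative at most $\lambda_nb_n\le1/n$ in modulus. At each point, at most one of the factors $\vartheta(j+1-z_n/b_n)$ has a nonzero derivative of first or second order. Thus
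\[
|\der^2F_n|\le C\ep b_n^2\Big(1+\sum_{j=1}^n\big(n^{-1}+|\der q_n^{n,j}|/b_n\big)^2\Big)\le5C\ep b_n^2.
\]

\emph{Passage to the limit.} The gradients $\nabla G^N$ are $C\ep$-Lipschitz and vanish where $x=0$. If $g$ is a weak limit point of $\nabla G^N(\xi)$, Taylor's formula gives $|G(\xi+\zeta)-G(\xi)-g\cdot\zeta|\le C\ep|\zeta|^2$ for all $\zeta$. So $G$ is differentiable and $\nabla G^N\rightharpoonup\nabla G$ at every point. This proves all the assertions but the bound on $\der_{z_n}G$, which is read off from the formulas for $D_n$ and $F_n$.
\end{proof}

\subsection{Realization in the triple}

\begin{Lem}\label{lem:realization}
Let $\mu_1=1$, let $\ep$ be small and let $n_0$ be large enough. There are a $C\ep$-energy $\Phi$ and a bounded linear map $J:V\to X$ with the following property. If $u$ is a weak solution of \eqref{eq:cauchy} with $u_0=0$ and $u_1=e_1$, then the coordinates of $\xi=Ju$ belong to $W^{2,1}(0,T)$ and solve
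\begin{equation}\label{eq:system}
\xi_\nu''+\gamma\xi_\nu'+\omega_\nu^2\big(\xi_\nu+\der_\nu G(\xi)\big)=0\quad\text{a.e.\ in $(0,T)$.}
\end{equation}
All their Cauchy data vanish, except for $x'(0)=1$.
\end{Lem}

\begin{proof}
Generation $k$ has at most $2k(k+1)$ real coordinates, all with frequency at least $R^{2k}$. Hence at most $C_\ep(1+\log\Lambda)^3$ real coordinates have frequency at most $\Lambda$, whatever $n_0$ is. By \eqref{eq:weyl}, the number of indices $i$ with $\Lambda\le\sqrt{\mu_i}\le R\Lambda$ grows like a positive multiple of $\Lambda^{2/\alpha}$. All frequencies other than that of the clock are at least $R^{n_0}$. So, for large $n_0$, we can go through the real coordinates in order of increasing frequency and choose distinct indices $i(\nu)$ with
\[
\omega_\nu\le\sqrt{\mu_{i(\nu)}}\le R\,\omega_\nu,
\]
the index $1$ being assigned to the clock. Let $I$ be the set of the remaining indices, and define
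\[
(Ju)_\nu=\omega_\nu(u,e_{i(\nu)})_H,\qquad
\Phi(u)=\frac12|Ju|^2+\frac12\sum_{i\in I}\mu_i(u,e_i)_H^2+G(Ju).
\]
Then $\|J\|\le1$, and $\Phi'-L$ has Lipschitz constant at most $1-R^{-2}+C\ep$ by Lemma~\ref{lem:G}. Testing the equation with $\omega_\nu e_{i(\nu)}$ gives \eqref{eq:system}.
\end{proof}

\section{A counterexample to existence}\label{sec:counterexample}

\begin{The}\label{thm:main}
Assume \eqref{eq:weyl} and let $0<\eta<1$. There is an $\eta$-energy $\Phi$ such that, for every $\gamma\in\R$ and every $T>0$, problem \eqref{eq:cauchy} with $A=\Phi'$, $u_0=0$ and $u_1=e_1$ has no weak solution on $[0,T]$.
\end{The}

By Remark~\ref{rem:scaling} we may assume $\mu_1=1$. We take $\Phi$ from Lemma~\ref{lem:realization}, with $\ep$ so small that $C\ep<\eta$ for each of the finitely many constants $C$ in the proof. Suppose that a weak solution exists for some $\gamma$ and $T$, and let $\xi$ be the corresponding solution of \eqref{eq:system}. From now on, the constants in $O(\cdot)$ depend only on $\ep$ and $\gamma$. A coordinate is \emph{at rest} when it vanishes together with its time derivative. It is \emph{free} when $\der_\nu G(\xi)=0$.

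By \eqref{eq:G-bounds}, the clock satisfies $|x''|\le|\gamma||x'|+2|x|$. After decreasing $T$, we thus have
\begin{equation}\label{eq:clock}
1/2\le x'\le2,\qquad x''=O(1),\qquad x'=1+O(x).
\end{equation}
For large $n$, let $t_n^0<t_n^1<t_n^2<t_n^3=t^0_{n-1}$ be the times at which $s_n=0,1,2,3$. We call $[t_n^0,t_n^3]$ the \emph{stage} $n$. It has length at most $6\tau_n$, and $x'=1+O(R^{-n})$ on it. We consider only stages and generations of index at least $n_1$, where $n_1\ge n_0$ is sufficiently large, and we take $T=t^3_{n_1}$. In particular, we assume that $6|\gamma|\tau_{n_1}\le1$.

The term $F_n$ acts only in the time interval
\[
W_n=\{t:\ 0\le\lambda_n\tau_n(s_n(t)-1)\le1\}\subset[t_n^1,t_n^2],
\]
whose length is at most $2/\lambda_n$. We say that the cell $(n,j)$ is \emph{open} if $z_n\le jb_n$ throughout $W_n$, \emph{closed} if $z_n\ge(j+1)b_n$ throughout $W_n$, and \emph{undecided} otherwise. The theorem follows by playing the next two lemmas against each other.

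\begin{Lem}\label{lem:sensor}
If $n_1$ is large enough, the following holds for all $n\ge n_1$.
\begin{itemize}
\item[(i)] At most two cells of generation $n$ are undecided.
\item[(ii)] If $S_n\le1$ on $[t_n^0,t_n^1]$, all cells of generation $n$ are open.
\item[(iii)] If $S_n\ge2$ on $[t_n^0,t_n^1]$, all cells of generation $n$ are closed.
\end{itemize}
\end{Lem}

\begin{Lem}\label{lem:cells}
If $n_1$ is large enough, the following holds for all $k\ge n_1$.
\begin{itemize}
\item[(i)] A closed cell of generation $k$ is at rest on $[0,T]$.
\item[(ii)] Let the cell $(k,j)$ be open and let $n_1\le n<k$. If $S_{l,k}\le3$ during stage $l$ for every $l$ with $n<l\le k$, then $h(Q_n^{k,j})=1$ on $[t_n^0,t_n^1]$.
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m_k$ be $c_k$ times the number of open cells of generation $k$, so that $0\le m_k\le\ep^4/k<1/2$. Closed cells do not contribute to $S_{n,k}$, and $0\le h\le1$. By Lemma~\ref{lem:sensor}(i), at all times and for $n_1\le n\le k\le\infty$,
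\begin{equation}\label{eq:upper}
S_{n,k}\le\sum_{l=n}^k(m_l+2c_l)\le\sum_{l=n}^km_l+\frac14.
\end{equation}
We claim that
\begin{equation}\label{eq:summable}
\sum_{l\ge n_1}m_l\le\frac52.
\end{equation}
Otherwise, choose $k$ with $\sum_{l=n_1}^km_l>5/2$, and let $n$ be the largest index with $\sum_{l=n}^km_l>5/2$. Then
\[
m_n>0\qquad\text{and}\qquad2<\sum_{l=n+1}^km_l\le\frac52.
\]
By \eqref{eq:upper}, we have $S_{l,k'}\le3$ whenever $n<l\le k'\le k$. So Lemma~\ref{lem:cells}(ii) applies to every open cell of the generations $n+1,\dots,k$, and it gives $S_n>2$ on $[t_n^0,t_n^1]$. By Lemma~\ref{lem:sensor}(iii) we get $m_n=0$. This contradiction proves \eqref{eq:summable}.

From \eqref{eq:upper} and \eqref{eq:summable} we deduce that $S_n\le1$ for all large $n$. Lemma~\ref{lem:sensor}(ii) then gives $m_n=nc_n=\ep^4/n$ for all large $n$, which contradicts \eqref{eq:summable}.
\end{proof}

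\begin{proof}[Proof of Lemma~\ref{lem:sensor}]
The sensor $z_n$ is free before $t_n^0$, hence at rest up to that time. By \eqref{eq:G-bounds} and Lemma~\ref{lem:osc}, during stage $n$ we have
\[
|z_n|+\tau_n|z_n'|\le C\ep\delta_n<\delta_n.
\]
The oscillation of $z_n$ on $W_n$ is thus at most $2\delta_n/(\lambda_n\tau_n)=O(R^{-n}\delta_n)$, which is smaller than $b_n$ for large $n$. Let $[r,r']$ be the range of $z_n/b_n$ on $W_n$, so that $r'-r\le1$. If the cell $(n,j)$ is undecided, then $r-1<j<r'$. This proves (i).

Since $|z_n|<\delta_n$, on $[t_n^0,t_n^1]$ equation \eqref{eq:system} reads
\[
z_n''+\gamma z_n'+\tau_n^{-2}z_n=\tau_n^{-2}\,\ep\delta_n\,\beta(s_n)\,\vartheta(S_n-1).
\]
In case (ii) we get $z_n(t_n^1)=0$, hence $z_n\le b_n$ on $W_n$, and all cells are open. In case (iii), Lemma~\ref{lem:osc}, Duhamel's formula and \eqref{eq:clock} give
\begin{align*}
z_n(t_n^1)&=\frac{\ep\delta_n}{\tau_n}\int_{t_n^0}^{t_n^1}\sin\Big(\frac{t_n^1-t}{\tau_n}\Big)\beta(s_n(t))\,dt+O(R^{-n}\delta_n)\\
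&=\ep\delta_n\big(4+O(R^{-n})\big).
\end{align*}
For large $n$ this is at least $3\ep\delta_n=3nb_n\ge(n+2)b_n$. Hence $z_n\ge(n+1)b_n$ on $W_n$, and all cells are closed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
We fix the cell $(k,j)$ and write $q_l$, $Q_l$, $a_l$ for $q_l^{k,j}$, $Q_l^{k,j}$, $a_{k,l}$. Before stage $k$ the cell is free. During a stage $l\le k$, the function $G$ depends on the cell only through $h(Q_l)$ and $p(s_l-2,Q_l)$, and also through $F_k$ if $l=k$.

\emph{Cells at rest.} The functions $h$ and $p(s,\cdot)$ vanish near the origin. So, as long as $F_k$ exerts no force on it, the cell is free whenever its coordinates are small. These are finitely many $C^1$ functions, hence a cell at rest remains at rest. Every cell is therefore at rest up to $t_k^1$. On a closed cell $F_k$ never exerts a force, and (i) follows.

Now let the cell be open. Computing $q_l^\pm$ with the frequency $\lambda_{k,l}$, we put
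\[
\err_l=\big||q_l^+|/a_l-1\big|+|q_l^-|/a_l,\qquad\text{so that}\quad\big||q_l|/a_l-1\big|\le\err_l.
\]
By Lemma~\ref{lem:osc}, if $\err_l\le1$ at some time, a subsequent free motion of $q_l$ within stage $l$ changes $\err_l$ by $O(R^{-l})$. We say that the cell is \emph{ready at level $l$} if $\err_l\le1/10$ and $q_{l'}$ is at rest for all $l'<l$.

\emph{Excitation.} On $W_k$, as long as $|q_k|<b_k$, we have
\[
q_k''+\gamma q_k'+\lambda_k^2q_k=\lambda_k^2\,a_k\,f\big(\lambda_k(x(t)-x(t_k^1))\big).
\]
Lemma~\ref{lem:osc} gives $|q_k|\le Ca_k=C\ep b_k<b_k$, so this equation holds on the whole of $W_k$. By \eqref{eq:clock}, the argument of $f$ equals $\lambda_k(t-t_k^1)+O(R^{-k})$. We compare $q_k$ with $\tilde q=a_k\phi(\lambda_k(t-t_k^1))$, and Lemma~\ref{lem:osc} yields $[q_k-\tilde q]=O(R^{-k})a_k$. At the end of $W_k$ we have $\lambda_k(t-t_k^1)=1+O(R^{-k})$, and $\phi(s)=e^{\ii s}$ for $s\ge1$. Thus $\err_k=O(R^{-k})$ at that time. Afterwards $q_k$ is free up to $t_k^2$, and the other coordinates are free on all of $[t_k^1,t_k^2]$. Hence, at time $t_k^2$, the cell is ready at level $k$, with $\err_k=O(R^{-k})$.

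\emph{Amplification.} Let $n<l\le k$, and suppose that the cell is ready at level $l$ at time $t_l^2$. Consider the interval $[t_l^2,t_l^3]$. As long as $1/2<|Q_l|<2$, we have $\nabla h(Q_l)=0$. Therefore no cut-off $\vartheta(4-S_{l,k'})$ exerts a force on the cell, whatever the other cells do. Moreover $\vartheta(4-S_{l,k})=1$ by assumption. So the gradient of $G$ with respect to $(q_l,q_{l-1})$ is $a_lB(s_l-2)Q_l$. By \eqref{eq:B}, the function $y=M^{-1}Q_l$ solves
\begin{equation}\label{eq:linear}
y''+\gamma y'+\lambda_{k,l}^2K(s_l-2)\,y=0.
\end{equation}
We apply Lemma~\ref{lem:adiabatic}, with $\tau=\tau_l$, to the solution of \eqref{eq:linear} on the whole interval. Its assumptions follow from \eqref{eq:clock}, and the relative error is $O(R^{-l})$ because $\lambda_{k,l}\ge R^{2l}$. At time $t_l^2$ we have $w_1^\pm=q_l^\pm/a_l$ and $w_2^\pm=0$. Hence, on $[t_l^2,t_l^3]$,
\[
\big||w_1^+|-1\big|+|w_1^-|+|w_2^+|+|w_2^-|\le\err_l(t_l^2)+O(R^{-l})\le\frac15.
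\]
Since $\rho_i^{1/2}v_i^Ty=w_i^++w_i^-$ and $1\le\rho_i\le\kappa<1.07$, it follows that
\[
\frac12<\frac45\,\kappa^{-1/2}\le|My|\le\frac65\,\kappa<2.
\]
By continuation, $M^{-1}Q_l$ solves \eqref{eq:linear} up to $t_l^3$. At that time $v_1=(0,1)^T$ and $\rho_1=\kappa$, so that
\[
w_1^\pm=\frac{q_{l-1}^\pm}{\kappa^{1/2}a_l}=\frac{q_{l-1}^\pm}{a_{l-1}},\qquad\text{whence}\quad\err_{l-1}(t_l^3)\le\err_l(t_l^2)+O(R^{-l}).
\]
The coordinates $q_{l'}$ with $l'<l-1$ are free during stage $l$, and they are still at rest.

\emph{Waiting.} On $[t_{l-1}^0,t_{l-1}^2]$, the function $G$ depends on the cell only through $h(Q_{l-1})$. As long as $\err_{l-1}<1/2$, we have $|Q_{l-1}|>1/2$, so $h(Q_{l-1})=1$ and the whole cell is free. By continuation, this is the case on the entire interval. There $\err_{l-1}\le\err_l(t_l^2)+O(R^{-l})$, and the coordinates $q_{l'}$ with $l'<l-1$ stay at rest.

The constants in these steps do not depend on $k$, $l$ or $n_1$. The errors thus add up to $O(\sum_{l\ge n_1}R^{-l})$, which is less than $1/10$ if $n_1$ is large. By induction on $l=k,k-1,\dots,n+1$, the cell is ready at level $l-1$ throughout $[t^0_{l-1},t^2_{l-1}]$. For $l=n+1$ this gives (ii).
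\end{proof}

\subsection{A dense set of counterexamples}\label{sec:dense}

Countably many copies of the construction fit in the same space.

\begin{Cor}
Assume \eqref{eq:weyl} and let $0<\eta<1$. There are an $\eta$-energy and a dense set of data $(u_0,u_1)\in V\times H$, all finite linear combinations of the $e_i$, for which \eqref{eq:cauchy} has no weak solution, for any $\gamma\in\R$ and any $T>0$.
\end{Cor}

\begin{proof}
For $r\ge0$, let $V_r\subset H_r$ be the closed spans, in $V$ and in $H$, of the vectors $e_i$ with $i$ an odd multiple of $2^r$. Let $\pi_r$ be the corresponding projection, which is orthogonal in both spaces. Each pair $V_r\subset H_r$ satisfies \eqref{eq:weyl}. By Theorem~\ref{thm:main} and Remark~\ref{rem:scaling}, there is an $\eta$-energy $\Phi_r$ on $V_r$ for which the datum $(0,2^{-r}e_{2^r})$ has no weak solution. Then $\Phi(u)=\sum_r\Phi_r(\pi_ru)$ is an $\eta$-energy on $V$. If $u$ is a weak solution for $\Phi$, then $\pi_ru$ is one for $\Phi_r$.

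Let $u_0,u_1$ be finite linear combinations of the $e_i$. For all large $r$ we have $\pi_ru_0=\pi_ru_1=0$, so the datum $(u_0,u_1+2^{-r}e_{2^r})$ has no weak solution. These data converge to $(u_0,u_1)$ in $V\times H$.
\end{proof}

\subsection{De Giorgi's minimizers}

In \cite[Section~2]{ST}, Serra and Tilli consider a weakly lower semicontinuous functional $\mathcal W:L^2(\R^d)\to[0,\infty]$. Its domain is a Banach space $V$, with dense and continuous inclusions $C_c^\infty\subset V\subset L^2$. On $V$ the functional is G\^ateaux differentiable, and $\|\mathcal W'(v)\|_{V'}\le c\,(1+\mathcal W(v)^a)$ for some $c>0$ and $a\in(0,1)$. Given Cauchy data $u_0,u_1\in V$, they minimize
\[
\int_0^\infty e^{-t/\sigma}\Big(\frac{\sigma^2}2\|u''\|_{L^2}^2+\mathcal W(u)\Big)\,dt
\]
among the functions with these data. They prove that, along subsequences $\sigma\downarrow0$, the minimizers converge weakly in $H^1(0,T;L^2)$, for every $T$, to a function $u$ which takes the data and satisfies the energy inequality. The question is whether $u$ solves $u''+\mathcal W'(u)=0$.

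\begin{Cor}\label{cor:DG}
For every $d\ge1$ there are a convex functional $\mathcal W$ as above and smooth data for which no such limit solves the equation on any interval $(0,T)$.
\end{Cor}

\begin{proof}
Let $H=L^2(\R^d)$ and let $V$ be the form domain of the harmonic oscillator, with $\|v\|_V^2=\int_{\R^d}(|\nabla v(y)|^2+|y|^2v(y)^2)\,dy$. The embedding is compact, \eqref{eq:weyl} holds with $\alpha=1/d$, and $e_1$ is a Gaussian. Let $\mathcal W$ equal the energy of Theorem~\ref{thm:main} on $V$, and $+\infty$ elsewhere. It is convex, continuous and coercive on $V$, hence weakly lower semicontinuous on $L^2$, and the growth condition holds with $a=1/2$. Take $u_0=0$ and $u_1=e_1$. By the energy inequality, every limit belongs to $L^\infty(0,T;V)$. If it solved the equation on $(0,T)$, it would be a weak solution of \eqref{eq:cauchy} with $\gamma=0$, against Theorem~\ref{thm:main}.
\end{proof}

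\end{document}
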